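\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand{\rd}{\R^d}
\newcommand{\sph}{S^{d-1}}
\newcommand{\bM}{{\bf M}}
\newcommand{\bz}{{\bf z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\llc}{\mathbin{\llcorner}}

\begin{document}
\title[Legendrian cycles and Lipschitz--Killing forms]{Uniqueness of Legendrian cycles and Lipschitz--Killing forms of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
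A compactly supported full-dimensional Legendrian cycle in $\rd\times\sph$ is known to vanish if its restriction to the Gauss curvature form $\varphi_0$, or to the surface area form $\varphi_{d-1}$, vanishes. We settle the question for all other Lipschitz--Killing forms. Any two consecutive forms together have this uniqueness property, but no single form $\varphi_k$ with $1\le k\le d-2$ has it. In particular, there is a nonzero compactly supported full-dimensional Legendrian cycle in $\R^3$ with zero mean curvature.
\end{abstract}

\maketitle

\section{Introduction}
The curvature measures of a smooth domain in $\rd$ are obtained by integrating the Lipschitz--Killing forms $\varphi_0,\dots,\varphi_{d-1}$ over its unit normal bundle. For many singular sets this bundle can be replaced by a closed rectifiable current which annihilates the contact form, a Legendrian cycle (see \cite{Z86,Fu94,PR13}).

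Two uniqueness theorems describe how much of a Legendrian cycle $T$ is seen by one of the measures $T\llc\varphi_k$. Fu \cite{Fu89} proved that $T\llc\varphi_0=0$ implies $T=0$ if the support is compact. Rataj and Z\"ahle \cite{RZ15} proved that $T\llc\varphi_{d-1}=0$ implies $T=0$ if $T$ is full-dimensional. The intermediate forms have been studied in connection with variational formulae and sphere theorems \cite{Fu98,Sa23,SV24,Va26}, but we know of no uniqueness result or counterexample for them among general Legendrian cycles.

We treat here the whole range of orders. Theorem~\ref{T-two} describes the compactly supported cycles annihilated by two consecutive forms and shows that only the zero cycle among them is full-dimensional. It is deduced from the two theorems above. The main result, Theorem~\ref{T-main}, says that one intermediate form never suffices, even arbitrarily close to the normal bundle of a ball. Thus, for compactly supported full-dimensional Legendrian cycles,
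\[
\text{the implication }\ T\llc\varphi_k=0\Rightarrow T=0\ \text{ holds if and only if }k\in\{0,d-1\}.
\]
The counterexamples are infinite signed sums of solutions of an elliptic equation. For the Cauchy--Riemann equations no such sums exist, since closed integer-multiplicity rectifiable currents with complex tangent planes are holomorphic chains (Alexander \cite{Al97}).

The construction starts from a nearly cancelling sum of solutions. Its boundary is traded for logarithmic poles, the poles are passed through small necks to other solutions, and they are finally annihilated. This costs little area and leaves a much smaller boundary, so it can be iterated. Several ingredients have known models. The use of poles goes back to Runge's theorem. Small necks with balanced fluxes are familiar from minimal surface theory, e.g.\ \cite{Tr02}. Lemma~\ref{L-finite} uses the Poincar\'e--Cartan form and its invariants, cf.\ \cite{BGG}. Lemma~\ref{L-grid} is a discrete relative of the theorem of Antonelli and Le Donne \cite{AL20} on horizontally polynomial functions.

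\section{Legendrian cycles}
For currents we follow \cite{Fe69}. Put $n=d-1$. Points of $\rd\times\sph$ are denoted by $(\bz,\nu)$ and the two projections by $\pi_0,\pi_1$.

\begin{definition}\rm
A {\it Legendrian cycle} is an integer-multiplicity rectifiable $n$-current $T$ supported in $\rd\times\sph$ with $\partial T=0$ and $T\llc\alpha=0$, where $\alpha=\nu\cdot d\bz$. Let $\rho(\bz,\nu)=(\bz,-\nu)$. As in \cite{RZ15}, $T$ is {\it full-dimensional} if $\|T\|$ and $\|\rho_\#T\|$ are mutually singular, and {\it strongly full-dimensional} if their supports are disjoint.
\end{definition}

Up to constant factors, the Lipschitz--Killing forms are given by
\[
\sum_k t^k\langle\xi_1\wedge\dots\wedge\xi_n,\varphi_k(\bz,\nu)\rangle=\det\big((t\pi_0+\pi_1)\xi_1,\dots,(t\pi_0+\pi_1)\xi_n,\nu\big).
\]
In particular, $\varphi_d=0$. On $\rd\times\sph$ we have \cite[Lemma~3.1]{Fu98}
\begin{equation}\label{dphi}
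d\varphi_{k+1}=(n-k)\,\alpha\wedge\varphi_k .
\end{equation}

\begin{theorem}\label{T-known}
Let $T$ be a Legendrian cycle.
\begin{enumerate}
\item[(i)] {\rm(\cite[Section 2]{RZ15})} At $\|T\|$-almost every point the tangent space has a basis $(\cos\theta_i\,b_i,\sin\theta_i\,b_i)$, $i=1,\dots,n$, with orthonormal $b_i\perp\nu$. The numbers $\tan\theta_i\in(-\infty,\infty]$ are the principal curvatures.
\item[(ii)] {\rm(\cite{Fu89})} If $\spt T$ is compact and $T\llc\varphi_0=0$, then $T=0$.
\item[(iii)] {\rm(\cite[Section 5]{RZ15})} If $T$ is full-dimensional and $T\llc\varphi_{d-1}=0$, then $T=0$.
\end{enumerate}
\end{theorem}

\section{Curvature forms of intermediate order}

\begin{theorem}\label{T-two}
Let $0\le k\le d-1$. A compactly supported Legendrian cycle $T$ satisfies $T\llc\varphi_k=T\llc\varphi_{k+1}=0$ if and only if almost everywhere fewer than $k$ of its principal curvatures are finite. If such a cycle is full-dimensional, then $T=0$.
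\end{theorem}

\begin{proof}
The two equations say that almost everywhere the coefficients of $t^k$ and $t^{k+1}$ in $f(t)=\prod_i(t\cos\theta_i+\sin\theta_i)$ vanish. This gives the ``if'' part.

Conversely, $f\neq0$ has only real roots. By Rolle's theorem, a multiple root of the derivative of a nonconstant real-rooted polynomial is a root of that polynomial. Hence either $\deg f<k$, or $t^{k+2}$ divides $f$. Split $T=T'+T''$ accordingly. Then $T'$ annihilates forms of degree at least $k$ in $d\bz$, and $T''$ those of degree at most $k+1$. If $\phi$ has degree at least $k$ in $d\bz$, then $T'(d\phi)=0$. If it has smaller degree, then $T'(d\phi)=-T''(d\phi)=0$. So $T'$ and $T''$ are Legendrian cycles, and $T''=0$ by Theorem~\ref{T-known}(ii). Finally, $T'\llc\varphi_{d-1}=0$, so that Theorem~\ref{T-known}(iii) gives the last assertion.
\end{proof}

\begin{remark}\rm
If $T\llc\varphi_k=0$, it is enough to assume that the measure $T\llc\varphi_{k+1}$ has one sign. Indeed, Cartan's formula for the dilations of $\bz$ and \eqref{dphi} yield the Minkowski formula $(k+1)T(\varphi_{k+1})=(n-k)T((\bz\cdot\nu)\varphi_k)=0$.
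\end{remark}

\begin{theorem}\label{T-main}
Let $1\le k\le d-2$. Every neighbourhood of $\{(\nu,\nu):\nu\in\sph\}$ contains the support of a compactly supported, strongly full-dimensional Legendrian cycle $T\ne0$ with $T\llc\varphi_k=0$.
\end{theorem}

Any Legendrian cycle supported in $\{\bz\cdot\nu>0\}$ is strongly full-dimensional. Adding multiples of $T$ to the normal cycle of the unit ball, we get the following.

\begin{corollary}
For $1\le k\le d-2$, infinitely many compactly supported, strongly full-dimensional Legendrian cycles have the same restriction to $\varphi_k$ as the normal cycle of the unit ball.
\end{corollary}

The remaining sections prove Theorem~\ref{T-main}. We fix $1\le k\le d-2$ and put $m=d-3$ and $j=n-k\geq1$.

\section{Reduction to two variables}
For $x\in(\R/2\pi\Z)\times(0,\pi/2)$ and $\omega\in S^m$, let $t=\sin x_2$ and $\nu=(e^{ix_1}\cos x_2,t\omega)$. Regard a function $u(x)$ as a function on $\sph$ and put $\bz=u\nu+\nabla u$. This point depends only on $\omega$ and the jet $j^1u=(x,u,y)$, $y=Du$. We obtain an embedding $\Phi(x,u,y,\omega)=(\bz,\nu)$ which pulls $\alpha$ back to $du-y\cdot dx$, again denoted by $\alpha$. Curves tangent to $\ker\alpha$ are {\it horizontal}, and shifts of $x_1$ are {\it rotations}.

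The last $m+1$ components of $\bz$ are $r\omega$, where $r=tu+y_2\cos x_2$. The tensor $B=\nabla^2u+uI$ consists of a $2\times2$ block $B'$ and the $m$-fold eigenvalue $r/t$. If $\varphi_i'$ are the Lipschitz--Killing forms of $\R^3$, then $\Phi^\#\varphi_k=\pm\Psi\wedge{\rm vol}_{S^m}$, where
\[
\Psi=\tbinom m{k-2}r^{k-2}t^{j}\varphi_2'+\tbinom m{k-1}r^{k-1}t^{j-1}\varphi_1'+\tbinom mkr^kt^{j-2}\varphi_0' .
\]
By \eqref{dphi}, $\alpha\wedge\Psi$ is closed. On the graph of $j^1u$ we have $\Psi=F(u)\,dx_1\wedge dx_2$, where $F(u)=t^m\cos x_2\,\sigma_k(B)$ and $\sigma_k$ is the $k$th elementary symmetric function. A {\it null chain} is a finite integer combination of compact oriented surfaces with boundary on which $\alpha$ and $\Psi$ vanish.

The tensor $S=\partial\sigma_k/\partial B$ is divergence free because $B$ is a Codazzi tensor. Hence the linearization
\[
L_uw=t^m\cos x_2\,(S^{il}\nabla_{il}w+w\tr S)
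\]
of $F$ is formally self-adjoint. Solutions of $L_uw=0$ are {\it Jacobi fields}. For $k=1$ the operator $F=L_u=L$ is linear.

Let $p_0=((0,x_2^0),1,0)$, with $x_2^0$ to be chosen, and $A_0={\rm diag}(0,-n/k)$. At the $2$-jet $(p_0,A_0)$ we have $F=0$ and $\partial\sigma_k/\partial B'={\rm diag}\big(\frac1k\binom m{k-1},\binom{m+1}{k-1}\big)>0$. Fix $\epsilon_0>0$ and a small rotation invariant neighbourhood $M$ of $p_0$ such that $F$ is uniformly elliptic for $j^1u\in M$, $|D^2u-A_0|\le4\epsilon_0$. A {\it sheet} is a solution of $F(u)=0$ with $j^1u\in M$ and $|D^2u-A_0|<3\epsilon_0$.

For small $\epsilon_1>0$ and small $M$, the Cauchy--Kovalevskaya theorem provides rotation invariant analytic families of {\it standard sheets}, with uniformly bounded derivatives and $|D^2u-A_0|\le\epsilon_0$. We take one for each $2$-jet with $F=0$ and Hessian within $\epsilon_0/2$ of $A_0$, and one containing each short horizontal arc with constant $\dot x$ and $\dot y=A_0\dot x$ or $\dot y=(A_0+\epsilon_1)\dot x$.

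For a function $\psi$ on $M$ let $X_\psi$ be the contact vector field with $\alpha(X_\psi)=\psi$. On the graph of a solution $u$, the Lie derivative $\cL_{X_\psi}\Psi$ equals $L_u(\psi\circ j^1u)\,dx_1\wedge dx_2$. The tangent bivectors of the standard sheets through $p=(x,u,y)$ span the four-dimensional annihilator of $\Psi$ and $d\alpha$ in $\bigwedge_2\ker\alpha$. Choose four such sheets $u_{p,i}$ giving a basis, smoothly in $p$, and put
\[
P_i\psi(p)=L_{u_{p,i}}(\psi\circ j^1u_{p,i})(x),\qquad P=(P_1,\dots,P_4).
\]
We write $\equiv$ for equality up to a linear differential operator applied to $P\psi$.

\begin{lemma}\label{L-finite}
For suitable $x_2^0$ and $M$ there are a finite column $\cJ$ of rotation invariant linear differential operators and a matrix $\Omega$ of $1$-forms on $M$ such that
\begin{equation}\label{ode}
d(\cJ\psi)\equiv\Omega\,\cJ\psi .
\end{equation}
If $k\ge2$, then $\psi$ is a combination of the entries of $\cJ\psi$ with smooth coefficients. If $k=1$, then $\psi_u,\psi_{y_1},\psi_{y_2}$ are such combinations, and $\cJ$ annihilates all functions of $x$.
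\end{lemma}

\begin{proof}
{\it The case $k=1$.} Multiplying $u$ and $\psi$ by $t^{m/2}$ turns the operator into
\[
\Delta_{S^2}+n+\tfrac m2(\tfrac m2+1)-\tfrac m2(\tfrac m2-1)t^{-2}.
\]
The potential is positive for $t$ near $1$. So in the complex Mercator coordinate $\zeta$ the equation is $u_{\zeta\bar\zeta}=Vu$ with $V\neq0$. Put $w=u_\zeta$ and $Z=\partial_\zeta+w\partial_u+Vu\partial_{\bar w}$, and let $\xi=\psi_w$, $\chi=\psi_u$. Expanding $L(\psi\circ j^1u)$ in $u_{\zeta\zeta}$ and its conjugate gives
\[
\xi_{\bar w}\equiv0,\qquad \bar Z\xi\equiv0,\qquad E:=\bar ZZ\psi+(V_\zeta u+Vw)\xi-V\psi\equiv0 .
\]
Since $[\partial_{\bar w},\bar Z]=\partial_u$ and $[\partial_u,\bar Z]=V\partial_w$, we get $\xi_u\equiv\xi_w\equiv\xi_{\bar\zeta}\equiv0$. Then $\bar Z\chi\equiv E_w\equiv0$ and $\chi_w\equiv0$. As $\chi$ is real, taking brackets gives $d\chi\equiv0$. Finally, $0\equiv E_u\equiv2\operatorname{Re}(V\xi)_\zeta$, and the $\zeta$-derivative of this relation expresses $\xi_{\zeta\zeta}$ through $\xi,\bar\xi,\xi_\zeta$. Let $\cJ\psi$ consist of the real and imaginary parts of $\chi,\xi,\xi_\zeta$.

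{\it The case $k\ge2$.} Put $a=(k-1)/2$, $b=(j-1)/2$, $\psi_0=r^{-a}t^{-b}$ and $\hat\alpha=\alpha/\psi_0$. The Reeb field of $\hat\alpha$ is $Z=X_{\psi_0}$. On $\ker\alpha$ we have $\Psi\wedge d\alpha=0$ and
\[
\Psi^2=\big[\tbinom m{k-1}^2-\tbinom m{k-2}\tbinom mk\big]\psi_0^{-4}(d\alpha)^2,
\]
where the bracket is positive. Hence a constant multiple of $\alpha\wedge\Psi$ equals $\hat\alpha\wedge\hat\Psi$, where $\hat\Psi(Z,\cdot)=0$, $\hat\Psi\wedge d\hat\alpha=0$ and $\hat\Psi^2=(d\hat\alpha)^2$. The relation $\hat\Psi=d\hat\alpha(J\cdot,\cdot)$ defines a complex structure $J$ on $\ker\alpha$, whose complex lines are the planes annihilating $\Psi$ and $d\alpha$. The form $\Theta=\cL_Z\hat\Psi$ satisfies $\Theta\wedge d\hat\alpha=\Theta\wedge\hat\Psi=0$. So $\mathfrak g=\Theta(\cdot,J\cdot)$ is symmetric and $J$-invariant.

We claim that $\mathfrak g$ is nondegenerate at $p_0$ for a suitable $x_2^0$. At $p_0$ we have $r=t$, and the equation reads $\det(B'+\beta I)=\gamma$, where
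\[
\beta=\frac j{k-1},\qquad\gamma=\frac{j(n-1)}{k(k-1)^2}.
\]
Take $B'$ diagonal, with eigenvalue $\lambda=\zeta-\beta$ in the direction $\nabla t$ and $\gamma/\zeta-\beta$ in the other. Up to a common constant, the eigenvalues of $S$ are $S_1=\gamma/\zeta$, $S_2=\zeta$ and the $m$-fold $S_3$. From $\tr(SB)=0$ we get $mS_3\zeta/\gamma=\beta-2\zeta+\beta\zeta^2/\gamma$. The operator $\Lambda=S^{il}\nabla_{il}$ satisfies $\Lambda\bz=0$ on solutions, and $\Lambda\nu=-(\tr S)\nu$. Therefore $\Lambda r=mS_3r/t^2$ and $\Lambda t=(mS_3/t^2-\tr S)t$. With $\nabla r=\lambda\nabla t$ and $|\nabla t|^2=1-t^2$ this yields
\begin{align*}
\frac{t^2}{\psi_0}(\Lambda+\tr S)\psi_0&=t^2(1+b)\tr S-(a+b)mS_3\\
&\qquad+(1-t^2)S_1\big((a\lambda+b)^2+a\lambda^2+b\big)\\
&=\frac\gamma\zeta\big((1-t^2)q_0(\zeta)+t^2q_1(\zeta)\big),
\end{align*}
where
\begin{align*}
q_0&=\big(a^2+a-(a+b)\beta/\gamma\big)\zeta^2+(a-1)\zeta+\beta/2-1/4,\\
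q_1&=(\beta+1/2)(1+\zeta^2/\gamma)+2(a-1)\zeta .
\end{align*}
Their discriminants are
\[
\frac{(k-1)(j-1)(n-4)}{2(n-1)}\qquad\text{and}\qquad(k-1)\Big(k-9-\frac{k(k-1)}{j(n-1)}\Big).
\]
The first vanishes only if $j=1$ or $n=4$, and then the second is negative. So we can fix $t\in(0,1)$ for which $q=(1-t^2)q_0+t^2q_1$ has nonzero discriminant.

Let $v$ be the vector of our tangent plane over $\partial_{x_2}$. By the definition of $J$, the vector $Jv$ lies over a constant multiple of $\zeta\partial_{x_1}$. Hence $\mathfrak g(v,v)$ is a nonzero constant times $q(\zeta)$. As $\zeta$ varies, $v$ runs along an affine line spanning the plane $\Pi\subset\ker\alpha$ fixed by the reflection $x_1\mapsto-x_1$. Thus $\mathfrak g$ is nondegenerate on $\Pi$. The reflection preserves $\mathfrak g$ and reverses $J$, so $\ker\alpha=\Pi\oplus J\Pi$ orthogonally. The claim follows.

Now let $X=X_\psi$ and $\cL_X\hat\alpha=\mu\hat\alpha$. By the definition of $P$ we have $\cL_X\hat\Psi\equiv\mu'\hat\Psi+\mu''d\hat\alpha$ on $\ker\alpha$. The algebraic relations above give $\mu'\equiv\mu$ and $\mu''\equiv0$. So $\cL_X(\hat\alpha\wedge\hat\Psi)\equiv2\mu\,\hat\alpha\wedge\hat\Psi$. Since $\hat\alpha\wedge\hat\Psi$ is closed, $d\mu\equiv0$ on $\ker\alpha$, and by taking brackets $d\mu\equiv0$. Successively we get
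\[
[X,Z]\equiv-\mu Z,\quad\cL_X\hat\Psi\equiv\mu\hat\Psi,\quad\cL_XJ\equiv0,\quad\cL_X\Theta\equiv0,
\]
where $JZ:=0$. The function $e=\Theta^2/(d\hat\alpha)^2\ne0$ satisfies $Xe\equiv-2\mu e$. Thus $\mathfrak g+e\,\hat\alpha\otimes\hat\alpha$ is a pseudo-Riemannian metric whose Lie derivative along $X$ is $\equiv0$. The usual prolongation of Killing's equation shows that $\nabla^2X$ is $\equiv$ a curvature term linear in $X$. Take $\cJ\psi=(X,\nabla X)$.
\end{proof}

\section{Ribbons and charges}
Let $A$ be a large integer, to be fixed at the end. For a large parameter $R$ put
\[
s=R^{-10^5},\qquad\varepsilon=s^{2.2},\qquad\eta=s^A,\qquad N=10^5A,
\]
so that $R^{-N}=\eta$. The symbols $O$ and $o$ refer to $R\to\infty$, and their constants may depend on $A$. We write $f\preceq f'$ if $f=O(s^{-C}f')$ with $C$ {\it independent of $A$}. The exponent $C$ in a conclusion may depend on those in the hypotheses.

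For $p=(x_0,u_0,y_0)$ and $s^2\le a\le b$ define the {\it box}
\[
Q(p;a,b)=\{|x-x_0|\le a,\ |y-y_0|\le b,\ |u-u_0-y_0\cdot(x-x_0)|\le ab\},
\]
and put $\lambda Q(p;a,b)=Q(p;\lambda a,\lambda b)$. Each point of the box is joined to $p$ by a horizontal curve whose length is at most a fixed multiple of $b$. A horizontal curve of length $s$ starting at $p$ stays in $Q(p;s,s)$.

Let $[u]_E$ be the current carried by the graph of $j^1u$ over $E$. A {\it ribbon} is a cycle $[u+v]_\gamma-[u]_\gamma$, where $\gamma$ is a circle of {\it radius} $\ell$, and the {\it base} $u$ and $u+v$ are sheets on the $\kappa\ell$-neighbourhood of $\gamma$. We call $\kappa$ its {\it width} and $\|v\|_{C^2}$ its {\it amplitude}. The ribbon lies in a box if the graph of $j^1u$ does. It is {\it small} if $\ell\ge\varepsilon$, $\kappa\ge R^{-2.1}$ and the amplitude is $\preceq\eta^{4/3}$.

\begin{definition}\rm
Two $1$-cycles are {\it equivalent in} $Q=Q(p;a,b)$, written $\Gamma\approx\Gamma'$, if for some $l\le(\log R)^{O(1)}$ their difference is the sum of at most $l$ small ribbons and the boundary of a null chain of mass at most $la^2$, all lying in $O(1)Q$.
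\end{definition}

Sheets obey scale invariant interior estimates of all orders, by the $C^{2,\theta}$ estimate for uniformly elliptic equations in the plane and Schauder theory \cite{GT}. All our domains are so small that $L_u$ satisfies the maximum principle. Let $D$ be a disc or an annulus whose radii and thickness are at least $s^3$, and let $u$ be a sheet on its $s^3$-neighbourhood. The Dirichlet problem for $L_u$ on $D$ has a solution operator $\cG$ with symmetric kernel, and its norm from $C^{0,1/2}$ to $C^{2,1/2}$ is $\preceq1$. If $\|w\|_{C^3(D)}\preceq\eta$, the contraction principle therefore gives $\tilde w$ with
\begin{equation}\label{lin}
F(u+\tilde w)=L_uw,\qquad\|\tilde w-w\|_{C^2}\preceq\eta^2 .
\end{equation}
For $k=1$ we take $\tilde w=w$. If $w$ is a Jacobi field near $\gamma$, put $\langle u,w\rangle_\gamma=[u+\tilde w]_\gamma-[u]_\gamma$. This is well defined up to a small ribbon.

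Let $u$ be a sheet on $B(x,s^{2.1})$, and let $L_uw=q\delta_x$ there, with $|q|+\|w\|_{L^1}\preceq\eta$. We call $\langle u,w\rangle_{\partial B(x,\varepsilon)}$ a {\it charge $q$ at} $j^1u(x)$.

Suppose that $L_uW=\sum q_i\delta_{x_i}$ on the $s^3$-neighbourhood of $D$, that $\sum|q_i|+\|W\|_{L^1}\preceq\eta$, and that the discs $B(x_i,s^{2.1})\subset D$ are disjoint. Cut off $W$ inside the discs $B(x_i,\varepsilon/4)$ and apply \eqref{lin}. The two graphs over $D\setminus\bigcup B(x_i,\varepsilon)$ give
\begin{equation}\label{poles}
\langle u,W\rangle_{\partial D}=\sum_i\big(\text{a charge $q_i$ at }j^1u(x_i)\big)+\partial S,
\end{equation}
where $S$ is a null chain of mass $O(|D|)$.

\begin{proposition}\label{P-neck}
Let $p,p'$ lie over the same $x$, with $|p-p'|\preceq\eta$. Then any charge $q$ at $p$ is equivalent in $Q(p;s^2,s^2)$ to any charge $q$ at $p'$.
\end{proposition}

\begin{proof}
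{\it Normalization.} Move $p$ to the origin by translating $x$ and subtracting an affine function from $u$. Divide $x,y$ by $\varepsilon$ and $u,\Psi,q$ by $\varepsilon^2$. The circle becomes the unit circle, which we omit from the notation. On any fixed bounded set and in every $C^l$ norm, the sheets are now $o(1)$-close to quadratic polynomials, and $\Psi$ is, modulo $\alpha$, $o(1)$-close to a constant form in $dx,dy$.

Let $a$ be the matrix of the principal part of $L_u$ at $\xi$, and put
\[
|x|_a^2=\sqrt{\det a}\;a^{-1}(x,x),\qquad E=\frac{\log|x-\xi|_a}{2\pi\sqrt{\det a}} .
\]
Then $L_uE-\delta_\xi=o(1)|x-\xi|^{-1}$. Remove this error by solving a Dirichlet problem in $W^{2,1.9}$ on a large fixed disc about $\xi$. Subtract a multiple of the Jacobi field with boundary values $1$, so that the correction vanishes at $\xi$. We obtain $G_{u,\xi}$ with
\begin{equation}\label{green}
L_uG_{u,\xi}=\delta_\xi,\qquad|D^l(G_{u,\xi}-E)|=o(1)|x-\xi|^{0.9-l}\quad(l\ge0).
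\end{equation}
Away from the pole, $G_{u,\xi}$ depends in a Lipschitz way on $\xi$ and on $u$ (in a high $C^l$ norm).

In a charge $\langle u,w\rangle$ write $w=qG_{u,0}+w_0$, and absorb $\tilde w_0$ into the base. Up to equivalence, our two charges become $\langle u,qG_{u,0}\rangle$ and $\langle u',qG_{u',0}\rangle$, where $|j^1u(0)-j^1u'(0)|\preceq\eta$. If $|q|\le\eta^{4/3}$, both are small ribbons. So assume $|q|>\eta^{4/3}$.

{\it A neck.} Call sheets $u_1,u_2$ transverse if their Hessians differ by at least a fixed small constant. By ellipticity, $\det D^2(u_2-u_1)$ is then negative and bounded away from $0$. Suppose that $u_2-u_1$ has the critical value $h$ at a point $\xi$ with $|\xi|\preceq\eta^{1/2}$. With $a$ belonging to $(u_1,\xi)$, put
\[
c=\frac q{2\pi\sqrt{\det a}},\qquad\mu=|\det D^2(u_2-u_1)(\xi)|^{1/2},\qquad H=c\log\frac{|c|}\mu-c .
\]
We claim that
\begin{equation}\label{neck}
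|h-H|\preceq\eta^{3/2}\quad\Longrightarrow\quad\langle u_1,qG_{u_1,0}\rangle+\langle u_2,-qG_{u_2,0}\rangle\approx0 .
\end{equation}
We may replace $G_{u_i,0}$ by $G_i=G_{u_i,\xi}$, since $|q\xi|\preceq\eta^{3/2}$. Move $\xi$ to $0$ and subtract $u_1$ from $u$. If $v$ is the Legendre transform of $u_2-u_1$, apply the map
\[
(x,u,y)\mapsto\big(x-Dv(y),\ u-y\cdot Dv(y)+v(y)+h,\ y\big).
\]
These changes preserve $\alpha$. The sheets become $\Sigma_1=\{y=0,u=0\}$ and $\Sigma_2=\{x=0,u=h\}$. On graphs the equation now reads $e_0+e^{il}u_{il}+e_2\det D^2u=0$. The coefficients are functions of $(x,u,y)$ whose derivatives are $o(1)$, with $e_0=0$ on $\Sigma_1$ and $e_2=0$ on $\Sigma_2$. After a unimodular change of $x$ and the dual change of $y$, we have $e^{il}(0)=\sqrt{\det a}\,\delta^{il}$.

We seek a solution $u=c(\log|x|+f)$ on $|c|/r_0\le|x|\le r_0$, where $r_0$ is a large constant. View this annulus as a flat cylinder of length $O(\log R)$, with H\"older norms taken uniformly over unit pieces. For small $f$ we have $|y|\asymp|c|/|x|$, $|u|=O(|y|)$ and $|u-h|=O(|x|)$. Hence $e_0=o(1)|y|$ and $e_2=o(1)|x|$. After multiplication by $|x|^2/c$, the equation on the cylinder is
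\[
\Delta f=\mathcal N(\cdot,f,Df,D^2f),
\]
where $\mathcal N$ and its derivatives are $o(1)\varpi$, with $\varpi=|x|+|c|/|x|$. The inverse of the Dirichlet Laplacian has norm $O(\log^2R)$. On right-hand sides bounded by $\varpi$ it has norm $O(1)$, because $\Delta\varpi=\varpi$. By a Neumann series, the linearized Dirichlet problem at any small $f$ has an inverse of norm $O(\log^2R)$.

The function $qG_1$ has the above form with $f=f_1=o(1)|x|^{0.9}$. It solves the equation linearized at $\Sigma_1$. Only the quadratic terms remain, so its error on the cylinder is $O(|c|/|x|)$ for $|x|\ge|c|^{1/2}/2$.

Near $\Sigma_2$ use the Legendrian surface $x=-D\phi(y)$, $u=h+\phi+x\cdot y$, with $\phi=-qG_2$. In the same way its error is $O(|c|/|y|)$ for $|x|\le2|c|^{1/2}$. In the coordinate $y$, the principal part of $L_{u_2}$ at the pole is a multiple of the Laplacian up to $O(|h|)$, with the same determinant as $a$ up to $O(|h|)$. The Jacobian of $y$ with respect to the old coordinate is $-\mu^2$ there. So \eqref{green} gives
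\[
\phi=-c\Big(\log\frac{|y|}\mu+o(1)|y|^{0.9}+O(|c|\log^2R)\Big),
\]
with the corresponding derivative estimates. Thus $x$ is close to $cy/|y|^2$, and this surface also has the above form, with
\[
f=f_2=(h-H)/c+o(1)|y|^{0.9}+O(|c|\log^2R).
\]
Join $f_1$ and $f_2$ by a cutoff at $|x|\asymp|c|^{1/2}$. The total error is $e=O(|c|^{0.45}+|h-H|/|c|)\preceq\eta^{1/6}$. The contraction principle gives an exact solution, and it changes $u$ by $O(|c|e\log^2R)\preceq\eta^{4/3}$.

The coordinate changes preserve $\alpha$, and hence the function which describes a first order Legendrian variation of a sheet. In the old coordinates, over $1/2\le|x|\le2$, the two ends are therefore graphs of $u_1+qG_1$ and $u_2-qG_2$, up to errors $\preceq\eta^{4/3}$ in $C^2$. Both are positively oriented, since $y\mapsto cy/|y|^2$ and $D(u_2-u_1)$ both reverse orientation. Cut the neck along the two unit circles and subtract the graphs of $u_1,u_2$ over the unit disc. This null chain has area $O(1)$ and proves \eqref{neck}.

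{\it Adjusting the heights.} Passing through a standard sheet if necessary, assume that $u,u'$ are transverse. Take a standard sheet $\hat u$ transverse to both, and let $\hat u-u$ have value $\beta_0$ and gradient $\beta$ at $0$. Let $K,K'$ be the Hessians of $\hat u-u$ and $\hat u-u'$ at $0$ when $(\beta_0,\beta)=0$. For $|\beta_0|+|\beta|^2\preceq\eta$, the two critical values are
\[
\beta_0-\tfrac12K^{-1}(\beta,\beta)\quad\text{and}\quad\beta_0+u(0)-u'(0)-\tfrac12K'^{-1}(\beta,\beta),
\]
up to errors $\preceq\eta^{3/2}$. Up to the same errors, the two required values $H$ do not depend on $(\beta_0,\beta)$, and they are $\preceq\eta$. The matrix $K^{-1}-K'^{-1}=K^{-1}(K'-K)K'^{-1}$ has negative determinant bounded away from $0$, so its quadratic form takes both signs. We can thus choose $(\beta_0,\beta)$ so that \eqref{neck} applies to $(u,\hat u)$ and to $(u',\hat u)$. Both charges are then equivalent to $-\langle\hat u,-qG_{\hat u,0}\rangle$.
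\end{proof}

Fix a charge $\cC(p,q)$ for each $p$ and $q$, equivariantly under rotations, using a standard sheet and $q$ times a Green function. Then $\cC(p,0)=0$, and $\cC(p,q)$ is a small ribbon if $|q|\preceq\eta^2$. For an atomic measure put $\cC(\mu)=\sum_p\cC(p,\mu\{p\})$. We use this notation only for measures with $O(1)$ atoms and total variation $\preceq\eta$.

\begin{lemma}\label{L-rel}
{\rm(a)} $\cC(p,q)+\cC(p,q')\approx\cC(p,q+q')$ in $Q(p;s^2,s^2)$.

{\rm(b)} Let $Q=Q(p;a,b)$, and let $u$ be a standard sheet on $B(x_0,2a)$ lying in $O(1)Q$. Let $\mu$ be carried by its graph over $B(x_0,O(a/R))$. If $|\mu(\phi)|\preceq\eta^2\sup|\phi|$ for all Jacobi fields $\phi$ on $B(x_0,a/2)$, then $\cC(\mu)\approx0$ in $Q$. This applies, in particular, if $\mu$ annihilates the polynomials in $x$ of degree less than $N$.
\end{lemma}

\begin{proof}
The last sentence follows from Taylor's formula and interior estimates, as $R^{-N}=\eta$. We prove (b) for lists $(p_i,q_i)$ in which points may be repeated. Then (a) follows from the lists $(p,q),(p,-q)$ and $(p,q),(p,q'),(p,-q-q')$.

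Suppose first that the base points $x_i$ are $2s^{2.1}$-separated. By the symmetry of the Green function, $W=\cG\mu$ is $\preceq\eta^2$ near $\partial B(x_0,a)$. So \eqref{poles} and Proposition~\ref{P-neck} give the assertion.

In general choose $N\times N$ grids of mesh $a/R$ in $B(x_0,O(a/R))$, one for each $i$, at distance at least $a/R$ from each other and from all base points. Let $\mu_i$ be the measure on the $i$th grid obtained from $-q_i\delta_{x_i}$ by Lagrange interpolation. The first case applies to each $q_i\delta_{x_i}+\mu_i$ and to $\sum\mu_i$. Subtract the resulting equivalences.
\end{proof}

For $k=1$ we need to keep track of one more property. A {\it pair} is a cycle $\langle u,v\rangle_\gamma-\langle u',v\rangle_\gamma$. A signed sum of charges is {\it balanced} if the signed sizes add up to zero over each point $x$.

\begin{lemma}\label{L-pair}
Let $k=1$. If $\Gamma$ is balanced and $\Gamma\approx0$ in $Q$, then the small ribbons in this equivalence can be chosen to form pairs.
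\end{lemma}

\begin{proof}
Write $L=\operatorname{div}(aD)+V$. If $Lh=0$, let $\sigma_h$ be the contraction of $dx_1\wedge dx_2$ with $a(hy-uDh)$. By Green's identity, $d\sigma_h=h\Psi$ on Legendrian planes, and a charge $q$ over $x$ has the value $qh(x)$ on $\sigma_h$.

Let $\Gamma=\partial S+\sum\langle u_i,v_i\rangle_{\gamma_i}$. Choose a disc $D$ of radius comparable to that of $Q$ such that everything lies over $\frac12D$. Let $w_i(x)$ be the value of the $i$th ribbon on $\sigma_h$, where $h$ is the Green function of $2D$ with pole $x$. This layer potential is a solution off $\gamma_i$. Its inner and outer parts extend across $\gamma_i$, are $\preceq\eta^{4/3}$, and satisfy $w_i^{\rm out}-w_i^{\rm in}=v_i$. By Stokes' theorem and balancedness, $\sum w_i=0$ outside $\frac12D$.

Let $u$ be a standard sheet through the centre of $Q$. Subtracting the boundary of the null chain $[u]_D-[u+w_i]_D$ replaces the $i$th ribbon by
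\[
\big(\langle u_i,v_i\rangle_{\gamma_i}-\langle u+w_i^{\rm in},v_i\rangle_{\gamma_i}\big)+\langle u,w_i\rangle_{\partial D}.
\]
The bracket is a pair. The remaining terms become pairs when we subtract the telescoping sum $\sum_i\langle u+\sum_{l<i}w_l,w_i\rangle_{\partial D}=0$.
\end{proof}

\section{Transport of charges}
Near $p=(x_0,u_0,y_0)$ put $\xi=x-x_0$ and use the coordinates
\[
Y=\frac{y-y_0-A_0\xi}s,\quad X=\frac\xi s-\frac Y{\epsilon_1},\quad U=\frac{u-u_0-y_0\cdot\xi-\frac12A_0(\xi,\xi)}{s^2}-\frac{|Y|^2}{2\epsilon_1}.
\]
They are bounded on $O(1)Q(p;s,s)$, and $\alpha=s^2(dU-Y\cdot dX)$. The lines with directions $\partial_{Y_i}$ and $\partial_{X_i}+Y_i\partial_U$ lie in standard sheets. By Lemma~\ref{L-rel}, the following holds in $Q(p;Rs,Rs)$:
\begin{itemize}
\item[$(*)$] $\cC(\mu)\approx0$ if $\mu$ is carried by a bounded part of one of these lines and annihilates the polynomials of degree less than $N$ on it.
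\end{itemize}

\begin{lemma}\label{L-grid}
There is $N'=N'(N)$ with the following property. If $\mu$ is carried by $O(1)Q(p;s,s)$ and annihilates the space $\mathcal P$ of polynomials in $X,Y,U$ of degree at most $N'$, then $\cC(\mu)\approx0$ in $Q(p;Rs,Rs)$.
\end{lemma}

\begin{proof}
Let $z$ have bounded coordinates, and let $\tau$ be the translation of $U$ by $h\in(0,1]$. We first show that $\cC(q(\tau-1)^{2N^2}\delta_z)\approx0$ for $|q|\preceq\eta$. Let $\tau_l$ translate $(X_1,U)$ by $(h/N)(1,l)$. For $1\le i\le N$ we have $\tau=\tau_{N+i}\tau_i^{-1}$. So $(\tau-1)^{2N}$ lies in the ideal generated by $(\tau_i-1)^N$ and $(\tau_{N+i}-1)^N$ in the ring of Laurent polynomials. Multiplying over $i$, we write $(\tau-1)^{2N^2}\delta_z$ as a bounded combination of $O(1)$ translates of measures
\[
\prod_{i=1}^N(\tau_{l_i}-1)^N\delta_z,\qquad l_i\in\{i,N+i\}.
\]
By $(*)$, we can move such a measure by Lagrange interpolation in $Y_1$ to the levels $Y_1=l_1,\dots,l_N$. On the level $l_i$, the factor $(\tau_{l_i}-1)^N$ makes it a sum of measures as in $(*)$. This proves the assertion.

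For $i\ge0$ let $I_i$ be the measure obtained from $\delta_z$ by Lagrange interpolation in $U$ at $2N^2$ consecutive points of $2^{-i}\Z$ next to $U(z)$. Let $I_{-1}$ use the points $1,\dots,2N^2$. The difference $I_i-I_{i-1}$ has bounded variation, lives on $O(1)$ consecutive points of $2^{-i}\Z$, and annihilates polynomials of degree less than $2N^2$. So it is a bounded combination of $O(1)$ of the differences just treated. After $O(\log R)$ steps we have $2^{-i}\le\eta$. Then $\cC(qI_i)\approx\cC(z,q)$ by Proposition~\ref{P-neck} and Lemma~\ref{L-rel}(a). Hence $\cC(z,q)\approx\cC(qI_{-1})$.

Now interpolate successively in $Y_1$, in $Y_2$, along the two $X$-lines and in $U$, always at fixed nodes. This gives $\cC(z,q)\approx\sum_l\cC(z_l,qc_l(z))$ with $O(1)$ fixed points $z_l$ and polynomials $c_l$ which depend only on $N$. Let $N'$ bound their degrees, and sum over the atoms of $\mu$.
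\end{proof}

Let $l_0$ be the order of the operator applied to $P\psi$ in \eqref{ode}. Write $\|\cdot\|_p$ for the $C^{l_0}$ norm, in the coordinates $(x,u,y)$, on a box $O(1)Q(p;s,s)$.

\begin{lemma}\label{L-cell}
If $\mu$ is carried by $O(1)Q(p;s,s)$ and $|\mu(\psi)|\preceq\eta\|P\psi\|_p$ for all $\psi\in\mathcal P$, then $\cC(\mu)\approx0$ in $Q(p;Rs,Rs)$.
\end{lemma}

\begin{proof}
Let $|\psi|$ be the largest absolute value of a coefficient of $\psi\in\mathcal P$. Expand the coefficients of $P$ to high order. Then $P\psi$ differs from a polynomial of degree $O(1)$ by at most $\eta|\psi|$ in the norm $\|\cdot\|_p$. So for a sufficiently large fixed grid $\mathcal Z$ in the coordinates $X,Y,U$,
\[
\|P\psi\|_p\preceq\max_{z\in\mathcal Z}|P\psi(z)|+\eta|\psi|,\qquad|\psi|=O\big(\max_{z\in\mathcal Z}|\psi(z)|\big).
\]
Let $\lambda_{z,i}$ be a finite difference formula of mesh $s^3$ and high order for the operator $L_{u_{z,i}}$ at the base point of $z$. Regard it as a measure on the graph of $j^1u_{z,i}$. It has $O(1)$ atoms and variation $O(s^{-6})$. The $l$th derivatives of $\psi\circ j^1u_{z,i}$ are $O(s^{-2l}|\psi|)$, so we can arrange $|\lambda_{z,i}(\psi)-P_i\psi(z)|\le\eta|\psi|$. Likewise, Lemma~\ref{L-rel}(b) applies to $c\lambda_{z,i}$ whenever $|c|\preceq\eta$. We now have
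\[
|\mu(\psi)|\preceq\eta\max_{z,i}|\lambda_{z,i}(\psi)|+\eta^2\max_z|\psi(z)|,\qquad\psi\in\mathcal P .
\]
By the Hahn--Banach theorem, $\mu$ agrees on $\mathcal P$ with $\sum c_{z,i}\lambda_{z,i}+\sum c_z\delta_z$, where $|c_{z,i}|\preceq\eta$ and $|c_z|\preceq\eta^2$. Each summand is negligible, and Lemma~\ref{L-grid} applies to the difference.
\end{proof}

Fix a small $\delta>0$. Everything below takes place within horizontal distance $2\delta$ of $p_0$. Let $g$ be the rotation by $\pi/m_0<\delta/2$. We take the integer $m_0$ so large that parallel transport for the connection dual to \eqref{ode}, along the horizontal orbit from $p_0$ to $gp_0$, is a matrix $\mathcal T$ with $|\mathcal T-I|<1/2$.

A {\it tree} will be a finite abstract tree, rooted at $p_0$ and containing this arc, whose edges are horizontal curves of length at most $s$. The {\it depth} of a point is its distance from the root along the tree; we require it to be at most $\delta$. For $k=1$, a {\it dipole} is a cycle $\cC(p,q)-\cC(p',q)$ with $p,p'$ over the same $x$. An {\it elementary cycle at} $p$ is a charge $\cC(p,q)$ if $k\ge2$, and a dipole with $p'\in Q(p;s,s)$ if $k=1$.

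\begin{proposition}\label{P-trans}
Attach at most one elementary cycle to each vertex of a tree with $V$ vertices, with $\sum|q|\preceq\eta$. Their sum can be turned into a cycle of the form $\Gamma+g_\#\Gamma$ by $O(V)$ equivalences in boxes $Q(p;Rs,Rs)$ centred at vertices. For $k=1$, the difference of the two sides of each equivalence is balanced.
\end{proposition}

\begin{proof}
For a row vector $c$, let $\lambda(p,c)$ be the measure on $p+s^3\{0,\dots,2N'\}^5$ which agrees with $\psi\mapsto c\cJ\psi(p)$ on polynomials of degree at most $2N'$ in each of the coordinates $x,u,y$. These polynomials include $\mathcal P$, for every centre. The measure is linear in $c$, has variation $\preceq|c|$, and is equivariant under rotations. Put $\Gamma(p,c)=\cC(\lambda(p,c))$. For $k=1$ this cycle is balanced, since $\cJ$ annihilates functions of $x$.

Let $p,p'$ be the ends of an edge and $c'$ the parallel transport of $c$. Integration of \eqref{ode} gives
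\[
|c\cJ\psi(p)-c'\cJ\psi(p')|=O(|c|)\|P\psi\|_p .
\]
So $\Gamma(p,c)\approx\Gamma(p',c')$ by Lemma~\ref{L-cell}. In the same way, an elementary cycle at $p$ is equivalent to some $\Gamma(p,c)$ with $|c|=O(|q|)$. Here we use the last part of Lemma~\ref{L-finite}; for $k=1$ we integrate $d\psi$ and \eqref{ode} along the straight segment joining the two points of the dipole.

Move everything towards the root, adding the vectors at each vertex by Lemma~\ref{L-rel}(a). Each edge is used once. Since the depth is bounded, all vectors remain $\preceq\eta$. We arrive at $\Gamma(p_0,c)$. Write $c=c_1+\mathcal Tc_1$ and move $\Gamma(p_0,c_1)$ along the arc to $gp_0$. The result is $\Gamma(p_0,\mathcal Tc_1)+g_\#\Gamma(p_0,\mathcal Tc_1)$.
\end{proof}

A dipole in a $y$-direction can be subdivided into elementary ones along a horizontal segment. In the $u$-direction, subdivision would cost too much area, and we use the following lemma instead. Put $K=R^{110}$.

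\begin{lemma}\label{L-dip}
Let $k=1$, $s^2\le h\le1$, $a'=R^2\sqrt h/K$ and $b'=\sqrt h/R$. Let $p,p'$ differ only in $u$, by $O(h/K)$. Then $\cC(p,q)-\cC(p',q)$ is equivalent in $Q(p;a',b')$ to a sum of $O(1)$ dipoles, whose two points differ either only in $u$, by $s^3$, or only in $y_1$, by $b'$.
\end{lemma}

\begin{proof}
Take $2N$ points $z_i$ with spacing $h/K\ge s^3$ on the $u$-line through $p$. On polynomials of degree at most $2N$ modulo constants, a difference quotient of step at most $1$ is uniformly invertible. After scaling, this gives $c_i=O(|q|s^{-3})$ such that
\[
\mu=q(\delta_p-\delta_{p'})-\sum c_i(\delta_{z_i}-\delta_{z_i+s^3\partial_u})
\]
annihilates the polynomials in $u$ of degree at most $2N$.

In the $(x_1,u)$-plane through $p$ use affine coordinates $t_1,t_2$ with basis vectors $(a'/R)(1,y_1)$ and $(a'/R)(1,y_1+b')$. The atoms of $\mu$ have bounded coordinates, because $a'b'/R=h/K$. Horizontal lines in the $x_1$-direction with constant $y$ lie in standard sheets, since $A_0(1,0)=0$. By Lemma~\ref{L-rel} we may interpolate at $t_1=1,\dots,N$. Next increase $y_1$ by $b'$, at the cost of $O(1)$ dipoles, and interpolate at $t_2=1,\dots,N$. The resulting weights are values of $\mu$ on polynomials of degree less than $2N$, so they vanish.
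\end{proof}

\section{Construction of the cycle}
A {\it defect} is a ribbon if $k\ge2$ and a pair if $k=1$. Let $C_1$ be a large constant, independent of $A$ and $R$. A {\it configuration of level} $R$ consists of a tree and finitely many defects, each with an assigned box $Q=Q(p;a,b)$ centred at a vertex, such that:
\begin{enumerate}
\item[(i)] the ribbons of each defect have radius at least $s^2$, width at least $R^{-2}$ and amplitude at most $\eta$; their bases lie in $(2-1/R)Q$ and satisfy $|D^2u-A_0|\le(2-1/R)\epsilon_0$;
\item[(ii)] $ab\ge s^2$ for each defect and, summing over the defects,
\[
\sum a^2\le R,\qquad\sum ab\le R^{100},\qquad\sum b\le R^{10000};
\]
\item[(iii)] the tree has at most $R^{10000}/s$ vertices and depth at most $\delta-R^{-1/2}$, and the centre of each box has depth at most $\delta-R^{-1/2}-C_1b$.
\end{enumerate}

\begin{proposition}\label{P-step}
Let $A$ be sufficiently large, and then $R$. If $\Gamma$ is the sum of the defects of a configuration of level $R$, then
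\[
\Gamma=\partial S+\Gamma'+(\Gamma''+g_\#\Gamma''),
\]
where $S$ is a null chain of mass $O(1/R)$ and $\Gamma'$ is the sum of the defects of a configuration of level $R^{1.1}$.
\end{proposition}

\begin{proof}
{\it Step 1: from ribbons to charges.} Consider a ribbon $[u+v]_\gamma-[u]_\gamma$ of radius $\ell$. Put $w=R^{-2}\ell$, and let $\sigma$ be the signed distance from $\gamma$, positive outside. Let $\cG$ be the Green operator on $\{|\sigma|<0.9w\}$. The Jacobi field $v_0=v-\cG L_uv$ differs from $v$ by $\preceq\eta^2$. Take a cutoff $\chi$ equal to $1$ for $\sigma<-w/10$ and to $0$ for $\sigma>w/10$, and put $f=L_u(\chi v_0)$.

Cover $\spt f$ by $O(R^4)$ lattice squares of side $w/R$. In each square replace $f$, by Lagrange interpolation, with a measure on an interior $N\times N$ grid. The resulting measure $\mu$ has $O(R^4)$ atoms, which are $2s^{2.1}$-separated, and variation $\preceq\eta$. Put
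\[
W=\chi v_0+\cG(\mu-f),\qquad\text{so that }L_uW=\mu .
\]
By Taylor's formula for the Green function, $W-\chi v_0$ is $\preceq\eta R^{-N}=\eta^2$ in $C^2$ on $\{0.3w<|\sigma|<0.7w\}$.

Slide the ribbon to the circle $\sigma=-w/2$ and apply \eqref{poles} on $\{|\sigma|<w/2\}$. Up to the boundary of a null chain of mass $O(R^{-2}a^2)$, the ribbon becomes a signed sum of $O(R^4)$ charges plus two small ribbons on the circles $\sigma=\pm w/2$. These two ribbons keep the old box. By Proposition~\ref{P-neck} and Lemma~\ref{L-rel}(a), we replace each signed charge by some $\cC(z,q)$, using an equivalence in $Q(z;s,s)$.

For $k=1$ we use the same $W$ for both ribbons of a pair. Then the ribbons on $\sigma=\pm w/2$ form pairs, and the charges can be arranged in dipoles.

{\it Step 2: splitting dipoles} (only for $k=1$). Write a dipole coming from the box $Q(p;a,b)$ as one dipole in a $y$-direction and $K$ dipoles in the $u$-direction, each of height $O(ab/K)$. Apply Lemma~\ref{L-dip} with $h=ab$ to the latter. Then subdivide all dipoles in $y$-directions into elementary ones.

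{\it Step 3: transport.} For each defect, attach $O(R^4K)$ horizontal paths to the centre of its box. Choose them so that every elementary cycle obtained so far has its own vertex, and every centre of a box used so far is a vertex. The $y$-segments of Step~2 are parts of these paths. For large $R$ each path can be taken of length at most $C_1b$. Since $b\ge s$, the enlarged tree has $O(R^{10114}/s)$ vertices, and its depth is at most $\delta-R^{-1/2}$. Apply Proposition~\ref{P-trans}.

To each small ribbon created by an equivalence we assign the dilated box in which it lies. For $k=1$ all these equivalences are balanced, so by Lemma~\ref{L-pair} the ribbons form pairs. This defines $S$, $\Gamma'$ and $\Gamma''$.

{\it Step 4: estimates.} There are at most $R^{10000}/s$ old defects. The contributions of the new defects to the sums in (ii) are bounded as follows, up to factors $(\log R)^{O(1)}$:
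\[
\begin{array}{l|ccc}
\text{boxes}&\sum a^2&\sum ab&\sum b\\ \hline
\text{old}&R&R^{100}&R^{10000}\\
\text{Step 1}&R^{10004}s&R^{10004}s&R^{10004}\\
\text{Step 2}&R^{108}/K=R^{-2}&R^{105}&R^{10113}\\
\text{Step 3}&R^{10116}s&R^{10116}s&R^{10115}
\end{array}
\]
All boxes have $ab\ge s^{2.2}$. As $s=R^{-10^5}$, condition (ii) holds at level $R^{1.1}$. The annuli of Step~1 have total mass $O(1/R)$. By the last three rows, so have the null chains of all equivalences.

Subdivide the edges to length $s^{1.1}$. The tree then has $O(R^{10114}/s^{1.1})$ vertices. The newly introduced boxes have $b=O(1/R)$, which is $o(R^{-1/2}-R^{-0.55})$. This gives (iii).

All new ribbons are small. So their radii and widths are as required, and their amplitudes are $O(s^{-C}\eta^{4/3})$. The exponent $C$ arises from a fixed finite chain of the above statements and does not depend on $A$. For large $A$ the amplitudes are therefore at most $\eta^{1.1}$. Finally, every base constructed above differs by $\preceq\eta$ in $C^2$ from an old base or from a standard sheet. This is absorbed by the increase of the factor $2-1/R$, and (i) follows.
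\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-main}]
Fix $Q=Q(p_0;a_0,a_0)$ with $C_1a_0<\delta/2$, and a standard sheet $u$ through $p_0$. Fix a disc $D$ about the base point of $p_0$, so small that $u$ lies in $\frac12Q$ over $2D$ and the $2m_0$ discs $g^lD$ are disjoint. For $k=1$ fix also a standard sheet $u'>u$ lying in $Q$ over $2D$.

Given a large $R_0$, apply \eqref{lin} to a small positive Jacobi field. We get a sheet $u+v$ with $v>0$ and $\|v\|_{C^2}\le\eta$. Put $S_0=[u+v]_D-[u]_D$; for $k=1$ subtract $[u'+v]_D-[u']_D$ as well. The defect $\Gamma_0=\partial S_0$, the box $Q$ and the subdivided arc from $p_0$ to $gp_0$ form a configuration of level $R_0$.

Let $R_i=R_{i-1}^{1.1}$ and $\mathcal A=\sum_{l=0}^{2m_0-1}(-1)^lg^l_\#$, so that $\mathcal A(1+g_\#)=0$. Proposition~\ref{P-step} gives null chains $S_i$ and sums of defects $\Gamma_i$ of level $R_i$ with
\[
\mathcal A\Gamma_{i-1}=\partial\mathcal AS_i+\mathcal A\Gamma_i,\qquad\bM(S_i)=O(1/R_{i-1}).
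\]
The series
\[
T_0=\mathcal AS_0-\sum_{i\ge1}\mathcal AS_i
\]
converges in mass. So $T_0$ is an integer-multiplicity rectifiable current with compact support in $M$, and $T_0\llc\alpha=0$, $T_0\llc\Psi=0$.

The partial sums have boundaries $\mathcal A\Gamma_i$. At level $R$ there are at most $R^{10000}/s$ defects, and each is $O(\eta)$ on a fixed test form. Hence $\partial T_0=0$. The graphs making up $\mathcal AS_0$ are disjoint, so $\bM(\mathcal AS_0)\ge|D|$. The rest of the series has mass $O(1/R_0)$. Thus $T_0\ne0$ for large $R_0$.

Finally put $T=\Phi_\#(T_0\times S^m)$. Since $\Phi$ is an embedding, $T$ is a nonzero compactly supported Legendrian cycle. From $\Phi^\#\varphi_k=\pm\Psi\wedge{\rm vol}_{S^m}$ we get $T\llc\varphi_k=0$. On the orbit of $p_0$ we have $\bz=\nu$. So for small $\delta$ the support of $T$ lies in the given neighbourhood and in $\{\bz\cdot\nu>0\}$, and $T$ is strongly full-dimensional.
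\end{proof}

\begin{remark}\rm
We do not claim that these cycles are normal cycles of sets. Nor do we decide whether two non-consecutive intermediate forms together have the uniqueness property; this question first arises for $d=5$.
\end{remark}

\end{document}
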